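\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\uO}{u_{\mathsf{O}}}
\newcommand{\buO}{\bar{u}_{\mathsf{O}}}

\begin{document}

\title{On Slowly Rotating Solutions of the Euler-Poisson Equations: a Proof without Spherical Harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jang and Makino that every spherically symmetric gaseous star of finite radius can be perturbed into slowly and differentially rotating stars. Their general equation of state is allowed, including polytropes with $6/5<\gamma<2$ and white dwarfs. The expansion in spherical harmonics is replaced by one elementary inequality for the oscillation of a Newtonian potential on spheres. It shows that the powers of the linearized operator decay geometrically. Consequently the integral equation of the problem, as it stands, is a contraction in an equivalent norm.
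\end{abstract}

\section{Introduction}

A self-gravitating barotropic gas obeys the Euler-Poisson equations
\begin{equation}\label{EP}
\begin{gathered}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad
\rho\big(\partial_t v+(v\cdot\nabla)v\big)+\nabla P=-\rho\nabla\Phi,\\
\Phi(t,x)=-\mathsf{G}\int\frac{\rho(t,y)}{|x-y|}\,dy .
\end{gathered}
\end{equation}
The hypothesis on the pressure is that of Jang and Makino \cite{JM2}:

\medskip
{\bf (A):} {\it For $\rho>0$ we have $P=\mathsf{A}\rho^{\gamma}(1+\Lambda(\mathsf{A}\rho^{\gamma-1}))>0$ and $dP/d\rho>0$. Here $\mathsf{A}>0$, $1<\gamma<2$, and $\Lambda$ is smooth on $\mathbb{R}$ with $\Lambda(0)=0$.}
\medskip

Write $\nu=1/(\gamma-1)$ and $\varpi=\sqrt{x_1^2+x_2^2}$. A rotating star is a stationary solution with $v=\Omega(\varpi)(-x_2,x_1,0)$, for a prescribed continuous $\Omega$, whose density has compact support and is symmetric about the $x_3$-axis and the plane $x_3=0$.

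Such stars were obtained variationally by Auchmuty and Beals \cite{AB}. The perturbative construction goes back to Lichtenstein \cite{Li} and Heilig \cite{He}, and was developed by Jang and Makino \cite{JM1,JM2} and by Strauss and Wu \cite{SW1,SW2}. The main results of \cite{JM2} are that a solution can be continued whenever the linearized equation has trivial kernel, and that the kernel is trivial at every spherical star of finite radius.

The difficulty lies in the second statement. All proofs known to us expand a kernel element in spherical harmonics. In \cite{JM2}, after \cite{Li,He}, each coefficient solves a singular ordinary differential equation. Its behavior at $0$ and $\infty$ is used to derive an integral representation, and the coefficient is then compared with the gravitational field $\psi$ of the spherical star. The argument of \cite{SW1,SW2} also studies the quotient of each coefficient by $\psi$, and the expansion is still used in the recent work \cite{CLW}. Completeness of the harmonics gives the triviality of the kernel, and the Fredholm alternative gives the inverse.

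The purpose of this article is to prove the main results of \cite{JM2}, namely Theorems 1 and 2 and Corollary 1 there, in full and by simpler means. The starting point is the inequality
\begin{equation}\label{key}
\frac12\Big(\frac1{|x-y|}+\frac1{|x+y|}\Big)\geq\frac1{\sqrt{|x|^2+|y|^2}} .
\end{equation}
For an even density, the left side may be used as the Newtonian kernel. The right side is radial, so it contributes nothing to the oscillation of the potential on a sphere $|x|=r$. What remains is small enough to contract the oscillation, measured against $\psi$, by the factor
\begin{equation}\label{kappa}
\kappa:=\frac{3}{2+\sqrt2}<\frac9{10}.
\end{equation}
The inverse of the linearized operator is then a geometric series. No expansion, mode equation or behavior at infinity enters. The existence of slowly rotating stars needs neither compactness nor an implicit function theorem.

Several ingredients are borrowed. The integral equation is that of \cite{JM1,JM2}, and the proof of Theorem \ref{Th1} is the standard one, with differentiability handled as in \cite{SW2}. The weight $\psi$ and the identity \eqref{psi} come from the argument of Lichtenstein and Heilig, as presented in \cite{JM2}. Subtracting a common lower bound from a positive kernel to contract oscillations is Doeblin's device from the theory of Markov chains. Its application here, Lemma \ref{Lem}, is the step that we have not found in the literature.

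Section 2 sets up the equation, and Section 3 states and proves the results. Section 4 derives the existence theorem directly from the contraction principle. Section 5 comments on the symmetry assumptions.

\section{Notation and problem setting}

We write $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$, $r=|x|$ and $\zeta=x_3/r$.

The enthalpy $u=\int_0^\rho dP/\rho$ is a strictly increasing function of $\rho$. Let $\rho=F(u)$ be its inverse, with $F(u)=0$ for $u\leq0$. For $u>0$ we have $F'(u)=\rho/P'(\rho)>0$. This tends to $0$ as $u\to+0$ because $\gamma<2$, so $F$ is of class $C^1$. (If the enthalpy is bounded, $F$ is defined only on a half-line. We always work uniformly close to a given solution, so we may modify $F$ for larger arguments and regard it as defined on $\mathbb{R}$.)

For a rotating star, \eqref{EP} says that $u+\Phi-\int_0^\varpi\Omega(s)^2s\,ds$ is constant on the star. Given a central enthalpy $\uO>0$, put
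\begin{gather*}
\mathsf{f}(t)=\Big(\frac{\mathsf{A}\gamma}{(\gamma-1)\uO}\Big)^{\nu}F(\uO t),\qquad
\mathsf{a}^2=\frac{\uO}{4\pi\mathsf{G}}\Big(\frac{\mathsf{A}\gamma}{(\gamma-1)\uO}\Big)^{\nu},\\
\mathsf{b}(\varpi)=\frac1{\uO}\int_0^{\mathsf{a}\varpi}\Omega(s)^2s\,ds .
\end{gather*}
We use only the following properties of $\mathsf{f}$. Both $\mathsf{f}$ and $\mathsf{f}'$ are jointly continuous in $(t,\uO)$; $\mathsf{f}=0$ for $t\leq0$; $\mathsf{f}>0$ for $t>0$; and $\mathsf{f}'\geq0$.

Fix $r_\infty>0$, let $B=\{|x|\leq r_\infty\}$, and define on $B$
\[
\mathcal{K}g(x)=\frac1{4\pi}\int_B\frac{g(y)}{|x-y|}\,dy,\qquad
\mathcal{K}_0g=\mathcal{K}g-\mathcal{K}g(0).
\]
With length measured in units of $\mathsf{a}$ and enthalpy in units of $\uO$, the problem becomes
\begin{equation}\label{E}
u=\mathfrak{g}+\mathcal{G}(u),\qquad
\mathfrak{g}(x)=\mathsf{b}(\varpi),\qquad
\mathcal{G}(u)=1+\mathcal{K}_0\,\mathsf{f}(u).
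\end{equation}

The unknown $u$ belongs to the space $\mathfrak{E}$ of continuous functions on $B$ that are axially and equatorially symmetric, with the maximum norm $\|\cdot\|$. Such functions are {\it even}: $u(-x)=u(x)$. The parameter $\mathsf{b}$ ranges over
\[
\mathfrak{B}=\{\mathsf{b}\in C^1([0,r_\infty]):\mathsf{b}'(0)=0\},\qquad
\|\mathsf{b}\|_{\mathfrak{B}}=\max|\mathsf{b}|+\max|\mathsf{b}'| .
\]
The map $\mathsf{b}\mapsto\mathfrak{g}$ is bounded from $\mathfrak{B}$ to $\mathfrak{E}\cap C^1(B)$.

We need two classical facts. First, $\mathcal{K}$ commutes with orthogonal transformations and is bounded from $C(B)$ to $C^1(B)$; see \cite[Lemma 4.1]{GT}. Thus solutions of \eqref{E} are of class $C^1$. Since $\mathsf{f}'$ is uniformly continuous on compact sets, the mean value theorem shows that $\mathcal{G}:\mathfrak{E}\to\mathfrak{E}$ is differentiable, with
\[
D\mathcal{G}(u)h=\mathcal{K}_0\big(\mathsf{f}'(u)h\big),
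\]
and that $\mathcal{G}(u)$ and $D\mathcal{G}(u)$ are norm continuous in $(\uO,u)$.

The second fact is Newton's theorem \cite[Section 9.7]{LL}. With $\avg$ denoting the average over a sphere,
\begin{equation}\label{Newton}
\avg_{|y|=s}\frac1{|x-y|}=\frac1{|x|\vee s}.
\end{equation}
For $g\in C(B)$ and $0<r\leq r_\infty$ put
\[
m_r(g)=\avg_{|x|=r}g,\qquad
\osc_r(g)=\max_{|x|=r}g-\min_{|x|=r}g .
\]
By \eqref{Newton} and Fubini's theorem, $m_r(\mathcal{K}g)=\int_0^{r_\infty}m_s(g)\,s^2(r\vee s)^{-1}ds$. Subtracting $\mathcal{K}g(0)=\int_0^{r_\infty}m_s(g)\,s\,ds$ gives
\begin{equation}\label{mean}
m_r(\mathcal{K}_0g)=-\int_0^r\Big(1-\frac sr\Big)\,s\,m_s(g)\,ds .
\end{equation}

\section{Results}

The following notions are those of \cite{JM2}.

\begin{Definition}
A solution $u\in\mathfrak{E}$ of \eqref{E} is admissible if, for some $r_0\in(0,r_\infty)$,

{\bf (a1)} $\partial u/\partial r<0$ for $r_0\leq r\leq r_\infty$;

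{\bf (a2)} $u$ has the same sign as $R(\zeta)-r$ on $B$, for a continuous function $R:[-1,1]\to(r_0,r_\infty)$.

\noindent It satisfies the Heilig-Lichtenstein condition {\bf (HL)} if $I-D\mathcal{G}(u)$ is injective on $\mathfrak{E}$.
\end{Definition}

An admissible solution describes a star lying in the interior of $B$, with $\nabla u\neq0$ on its surface. Conditions (a1) and (a2) together are equivalent to
\begin{equation}\label{open}
u>0\ \text{ for }r\leq r_0,\qquad
\frac{\partial u}{\partial r}<0\ \text{ for }r_0\leq r\leq r_\infty,\qquad
u<0\ \text{ for }r=r_\infty .
\end{equation}
Indeed, under \eqref{open} each ray contains exactly one zero $R(\zeta)$ of $u$, and $R$ is continuous because its graph is compact. These are strict inequalities on compact sets, so they survive small $C^1$ perturbations.

\begin{Theorem}\label{Th1}
Suppose that $\bar u$ is an admissible solution satisfying {\bf (HL)} for the parameters $\bar{\mathsf{b}}\in\mathfrak{B}$, $\buO>0$. Then there are $\delta,\epsilon>0$ with the following property. Whenever
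\[
\|\mathsf{b}-\bar{\mathsf{b}}\|_{\mathfrak{B}}+|\uO-\buO|\leq\delta ,
\]
equation \eqref{E} has exactly one solution $u\in\mathfrak{E}$ with $\|u-\bar u\|\leq\epsilon$. This solution is admissible, satisfies {\bf (HL)}, and depends continuously on $(\mathsf{b},\uO)$.
\end{Theorem}

Proof. The operator $D\mathcal{G}(\bar u)$ is bounded into $C^1(B)$, hence compact on $\mathfrak{E}$. By (HL) and the Fredholm alternative, $I-D\mathcal{G}(\bar u)$ is invertible. The map $(\mathsf{b},\uO,u)\mapsto u-\mathfrak{g}-\mathcal{G}(u)$ and its $u$-derivative are continuous, and this derivative is invertible at the given zero. These are the hypotheses of the implicit function theorem \cite[Theorem 15.1]{De}, which gives existence, local uniqueness and continuity in $\mathfrak{E}$.

Invertible operators form an open set, so (HL) persists for small $\delta$. By \eqref{E} and the boundedness of $\mathcal{K}:C(B)\to C^1(B)$, the solution is continuous in the parameters also in $C^1(B)$. So \eqref{open} persists for small $\delta$, with the same $r_0$. $\square$

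\begin{Theorem}\label{Th2}
Let $\uO>0$. Suppose that the solution $\bar u(r)$ of
\begin{equation}\label{ODE}
-\frac1{r^2}\big(r^2\bar u'\big)'=\mathsf{f}(\bar u),\qquad
\bar u=1+O(r^2)\quad(r\to+0)
\end{equation}
is positive on $(0,R)$ and tends to $0$ as $r\to R-0$. Let $r_\infty>R$. Then $\bar u$ extends to an admissible solution of \eqref{E} with $\mathsf{b}=0$, and $T=D\mathcal{G}(\bar u)$ satisfies
\begin{equation}\label{decay}
\|T^nh\|\leq C_0\kappa^n\|h\|\qquad(h\in\mathfrak{E},\ n\geq0)
\end{equation}
for some $C_0\geq1$. In particular $I-T$ has the inverse $\sum_{n\geq0}T^n$, and {\bf (HL)} holds.
\end{Theorem}

The proof rests on the following estimate.

\begin{Lemma}\label{Lem}
Put $N(r,s)=r\wedge(s^3/r^2)$. For every even $g\in C(B)$ and $0<r\leq r_\infty$,
\begin{equation}\label{osc}
\osc_r(\mathcal{K}_0g)\leq\frac1{2+\sqrt2}\int_0^{r_\infty}N(r,s)\osc_s(g)\,ds .
\end{equation}
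\end{Lemma}

Proof. Let $|x|=r$ and $|y|=s$. Denote the left side of \eqref{key} by $k(x,y)$ and the right side by $c=(r^2+s^2)^{-1/2}$. The inequality $k\geq c$ holds because $|x\pm y|^2=r^2+s^2\pm2x\cdot y$ and $\tau\mapsto\tau^{-1/2}$ is convex. Since $g$ is even,
\[
\avg_{|y|=s}\frac{g(y)}{|x-y|}=c\,m_s(g)+\avg_{|y|=s}\big[(k(x,y)-c)\,g(y)\big].
\]
The first term is constant on $|x|=r$. In the second, the weight $k-c$ is nonnegative, and by \eqref{Newton} its average is $d=(r\vee s)^{-1}-c$. Hence the second term lies between $d\min_{|y|=s}g$ and $d\max_{|y|=s}g$. So the left side oscillates by at most $d\osc_s(g)$ on $|x|=r$.

With $t=(r\wedge s)/(r\vee s)\leq1$ we have
\[
(r\vee s)\,d=1-\frac1{\sqrt{1+t^2}}=\frac{t^2}{1+t^2+\sqrt{1+t^2}}\leq\frac{t^2}{2t+\sqrt2\,t}=\frac{t}{2+\sqrt2}.
\]
That is, $s^2d\leq N(r,s)/(2+\sqrt2)$. Integration against $s^2ds$ gives \eqref{osc}. $\square$

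\medskip
Proof of Theorem \ref{Th2}. {\it The spherical star.} Let $\rho=\mathsf{f}(\bar u)$ on $[0,R)$ and $\rho=0$ on $[R,r_\infty]$, and put
\[
\psi(r)=\frac1{r^2}\int_0^r\rho(s)s^2ds .
\]
Then $\psi>0$ on $(0,r_\infty]$ and $\psi(r)/r\to\mathsf{f}(1)/3>0$ as $r\to0$. Hence $r\leq C\psi(r)$ on $(0,r_\infty]$.

By \eqref{ODE}, $r^2(\bar u'+\psi)$ is constant on $(0,R)$, and the constant is $0$ because $\bar u$ is bounded near $r=0$. Thus $\bar u=1-\int_0^r\psi$, and we use this formula to extend $\bar u$ to $[0,r_\infty]$. The extension satisfies \eqref{open} for any $r_0\in(0,R)$, and $\rho=\mathsf{f}(\bar u)$ everywhere. By \eqref{mean} and Fubini's theorem, $\mathcal{K}_0\rho=-\int_0^r\psi$. So $\bar u$ is an admissible solution.

Now $Th=\mathcal{K}_0(qh)$, where $q=\mathsf{f}'(\bar u)\geq0$ is radial and $q\psi=-\rho'$. Since $N(r,0)=0$ and $\rho(r_\infty)=0$, integration by parts gives
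\begin{equation}\label{psi}
\int_0^{r_\infty}N(r,s)q(s)\psi(s)\,ds=\int_0^r\frac{3s^2}{r^2}\rho(s)\,ds=3\psi(r).
\end{equation}

{\it The oscillation.} We have $\osc_s(qh)=q(s)\osc_s(h)$. So \eqref{osc} and \eqref{psi} show that
\[
\osc_r(h)\leq M\psi(r)\ \text{ for all }r
\quad\Longrightarrow\quad
\osc_r(Th)\leq\kappa M\psi(r)\ \text{ for all }r .
\]
For any $h\in\mathfrak{E}$, \eqref{osc} and $N(r,s)\leq r\leq C\psi(r)$ give $\osc_r(Th)\leq C_1\|h\|\psi(r)$. Therefore
\begin{equation}\label{A}
\osc_r(T^nh)\leq C_1\kappa^{n-1}\|h\|\,\psi(r)\qquad(n\geq1).
\end{equation}

{\it The mean.} By \eqref{mean}, $|m_r(Th)|\leq L\int_0^r|m_s(h)|\,ds$ with $L=r_\infty\|q\|$. By induction,
\begin{equation}\label{B}
|m_r(T^nh)|\leq\frac{(Lr)^n}{n!}\|h\|\leq e^{Lr_\infty/\kappa}\kappa^n\|h\| .
\end{equation}
Any $g$ satisfies $|g|\leq|m_r(g)|+\osc_r(g)$ on $|x|=r$, so \eqref{A} and \eqref{B} give \eqref{decay}. $\square$

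\medskip
The two theorems yield the existence of slowly rotating stars.

\begin{Corollary}\label{Cor}
Assume the hypothesis of Theorem \ref{Th2} for $\uO=\buO$, and let $\bar u$ be the extended spherical solution. There are $\delta,\epsilon>0$ such that, for $\|\mathsf{b}\|_{\mathfrak{B}}+|\uO-\buO|\leq\delta$, equation \eqref{E} has exactly one solution $u\in\mathfrak{E}$ with $\|u-\bar u\|\leq\epsilon$. It is admissible, satisfies {\bf (HL)}, and depends continuously on $(\mathsf{b},\uO)$.
\end{Corollary}

{\bf Applications.} The only hypothesis to be checked is that the spherical star has finite radius. This is known for $P=\mathsf{A}\rho^\gamma$ with $6/5<\gamma<2$ (see \cite{Ch,JL}), and for white dwarfs of any central density (see \cite{Ma}). In both cases Corollary \ref{Cor} gives a rotating star for every continuous $\Omega$ that is uniformly small enough.

\section{Convergence of the iteration}

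Theorem \ref{Th1} is needed only for base solutions that are not spherical. Near a spherical star, \eqref{decay} and the contraction principle prove Corollary \ref{Cor} directly, together with the following addition.

\begin{Theorem}\label{Th3}
In Corollary \ref{Cor}, $\delta$ and $\epsilon$ can be chosen so that, for every $u_0\in\mathfrak{E}$ with $\|u_0-\bar u\|\leq\epsilon$, the iterates $u_{n+1}=\mathfrak{g}+\mathcal{G}(u_n)$ satisfy $\|u_n-u\|\leq C(9/10)^n$.
\end{Theorem}

Proof of Corollary \ref{Cor} and Theorem \ref{Th3}. Put $\|h\|_*=\sup_{n\geq0}\kappa^{-n}\|T^nh\|$. By \eqref{decay},
\[
\|h\|\leq\|h\|_*\leq C_0\|h\|,\qquad \|Th\|_*\leq\kappa\|h\|_* .
\]
Since $\kappa<9/10$ and $D\mathcal{G}$ is continuous, there are $\epsilon,\delta>0$ such that $\|D\mathcal{G}(w)\|_*\leq9/10$ for $|\uO-\buO|\leq\delta$ and all $w$ in the ball $U=\{\|w-\bar u\|_*\leq C_0\epsilon\}$. Write $\Psi(w)=\mathfrak{g}+\mathcal{G}(w)$, and decrease $\delta$ so that $\|\Psi(\bar u)-\bar u\|_*\leq\epsilon/10$ for all the parameters considered.

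Then $\Psi$ maps $U$ into itself with Lipschitz constant $9/10$. Its unique fixed point $u$ in $U$ satisfies $\|u-\bar u\|\leq\|u-\bar u\|_*\leq\epsilon$. Since $U$ contains $\{\|w-\bar u\|\leq\epsilon\}$, this gives existence, uniqueness and the rate of convergence. The fixed point of a uniform contraction depends continuously on the parameters, and (HL) holds because $\|D\mathcal{G}(u)\|_*<1$. Finally, \eqref{E} gives continuity in $C^1(B)$, so \eqref{open} holds after a last decrease of $\delta$. $\square$

\medskip
This iteration is the self-consistent field method, which goes back to Ostriker and Mark \cite{OM}, with the central density held fixed. Price, Markakis and Friedman \cite{PMF} proved that its linearization converges for spherical models, which corresponds to \eqref{B}, and reported numerical convergence for rotating ones.

\section{Supplementary remark}

The proof of \eqref{decay} uses evenness but not axial symmetry, so the estimate holds for all even $h\in C(B)$. Evenness cannot be dropped, because the odd function $h=\partial\bar u/\partial x_3$ satisfies $h=\mathcal{K}_0(qh)$.

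We have not tried to optimize $\kappa$. The expansion in \cite{JM2} gives the smaller factor $3/(2j+1)\leq3/5$ in each even degree $j\geq2$. Lemma \ref{Lem} gives up this constant in order to treat all degrees at once in the maximum norm.

\end{document}
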